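\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ytab}[1]{\ytableausetup{boxsize=.45cm,aligntableaux=center}{\small\begin{ytableau} #1 \end{ytableau}}}

\def\BB{\mathbb{B}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\gl{\mathfrak{gl}}
\def\q{\mathfrak{q}}
\def\qq{\mathfrak{q}^+}
\def\wt{\mathsf{wt}}
\def\id{\mathrm{id}}
\def\DTab{\mathsf{DecTab}}
\def\DDTab{\mathsf{DecTab}^+}
\def\Pd{P_{\mathsf{dec}}}
\def\Qd{Q_{\mathsf{dec}}}
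\def\quand{\quad\text{and}\quad}

\begin{document}

\title{A short proof that decomposition insertion respects\\ queer and extended queer crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Tong proved that decomposition insertion maps each connected extended queer crystal of words isomorphically onto a crystal of primed decomposition tableaux, and that the recording tableau classifies the connected components. Their proof adds a long case analysis to the corresponding theorem of Grantcharov et al.\ for unprimed words. We give a short proof of both theorems from classical facts about type A crystals. The main observation is that, in each row, the algorithm lets the first letter of smallest value keep its prime. The highest weight classification of normal extended queer crystals follows from the same lemmas.
\end{abstract}

\tableofcontents

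\section{Introduction}

\defn{Queer crystals}, or $\q_n$-crystals, are edge-labeled graphs that Grantcharov et al.\ \cite{GJKKK,GJKKK15} attached to tensor representations of the queer Lie superalgebra. Marberg and Tong \cite{MT2023} defined a variant, the \defn{$\qq_n$-crystals}, for which Schur $Q$-polynomials replace Schur $P$-polynomials as characters. In both theories the basic problem is to describe the connected components of the crystal of all words of a given length.

For $\q_n$ this is done in \cite{GJKKK}, with a form of the \defn{decomposition tableaux} and insertion algorithm of Kra\'skiewicz \cite{Kraskiewicz} and Serrano \cite{Serrano}. The main theorem of \cite{MT}, restated below as Theorem~\ref{main-thm}, extends this solution to $\qq_n$. The proof in \cite[\S3.4]{MT} assumes the $\q_n$ case and then compares, for each operator $e_i$, the bumping paths of $w$ and $e_i(w)$ through an entire tableau. It also needs separate theorems showing that primed decomposition tableaux form a crystal with a unique highest weight element. We know of no simpler earlier proof.

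Our proof does not assume the $\q_n$ case and never compares two bumping paths beyond a single row. It has three parts.
\begin{itemize}
\item The crystal operators preserve the length of a longest reversed hook subword. Hence decomposition tableaux form a crystal.
\item Insertion into one row is a crystal morphism. Without primes it is a fixed sequence of ordinary Knuth moves. The rule for primes has two descriptions, one visibly compatible with $e_1,\dots,e_{n-1}$ and the other with $e_0$ and $e_{\bar1}$.
\item A subcrystal of tableaux whose row maxima strictly decrease must contain one particular tableau with constant rows. This proves connectedness, and also proves that the algorithm outputs decomposition tableaux.
\end{itemize}
The outside facts that we use are listed in Section~\ref{facts-sect}. As an application, Section~\ref{normal-sect} recovers the highest weight classification from \cite{MT2023}.

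Several ideas are borrowed. Factoring an insertion into local crystal isomorphisms is classical \cite{LLT}, and is done in \cite{GJKKK} with four-letter queer Knuth relations. A reduction to one row appears in \cite[\S3.6]{MT}, where it serves to describe the fibers of the insertion map after the main theorem is known. The role of strict lattice words as lowest weight elements is taken from \cite{GJKKK}.

\section{Preliminaries}

Fix an integer $n\geq 2$ and write $[n]=\{1,2,\dots,n\}$. A \defn{word} has letters in $[n]$, while a \defn{primed word} has letters in $\{1',1,\dots,n',n\}$. Both $i'$ and $i$ have \defn{value} $i$, and letters are always compared by value. The \defn{weight} $\wt(w)\in\mathbb{Z}^n$ counts the letters of each value. A \defn{subword} is a subsequence and a \defn{factor} is a consecutive subsequence.

\subsection{Signature rules}

Define the \defn{pivot} of a nonempty primed word to be its first letter of smallest value. With this term, the crystal operators of \cite[\S4]{MT2023} and \cite[\S2.5]{MT} read as follows. Each operator returns $0$ when its rule does not apply.
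\begin{itemize}
\item Let $i\in[n-1]$. Treat the letters of value $i+1$ as left parentheses and those of value $i$ as right parentheses, and \defn{pair} the ones that match. Then $e_i$ lowers the first unpaired $i+1$ to $i$, and $f_i$ raises the last unpaired $i$ to $i+1$. All primes stay in their positions.
\item If the first letter of value at most $2$ has value $2$, then $e_{\bar1}$ lowers its value to $1$. If it has value $1$, then $f_{\bar1}$ raises its value to $2$. Afterwards, the positions of the old and new pivots exchange their primed or unprimed status.
\item If the pivot is $1'$ then $e_0$ changes it to $1$. If the pivot is $1$ then $f_0$ changes it to $1'$.
\end{itemize}
The $\qq_n$-crystal $(\BB_n^+)^{\otimes m}$ is the set of primed words of length $m$ with these operators. The $\q_n$-crystal $\BB_n^{\otimes m}$ is the set of words of length $m$, with $e_0$ and $f_0$ omitted. Erasing all primes commutes with $e_i$ and $f_i$ for $i\neq0$.

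For $i\in[n-1]$, the involution $\sigma_i$ replaces the sequence of unpaired values $i^a(i+1)^b$ by $i^b(i+1)^a$, leaving primes in place. It acts on each word as a power of $e_i$ or $f_i$, and it swaps coordinates $i$ and $i+1$ of the weight.

A \defn{subcrystal} is a subset that, together with $0$, is closed under the operators. The connected components are called \defn{full subcrystals}. A \defn{morphism} is a weight-preserving map between crystals that commutes with all operators, when extended by $0\mapsto 0$. It necessarily sends each full subcrystal onto a full subcrystal. It is a \defn{quasi-isomorphism} if it does so bijectively.

\subsection{Standard facts}\label{facts-sect}

The first fact below is immediate from the rules above, and the second is part of the construction of the two categories. The others concern only $\gl_n$-crystals; see \cite{BumpSchilling} and \cite[\S\S5.5--5.6]{LLT}.
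\begin{itemize}
\item[(F1)] If $e_i$ or $f_i$, with $i\neq0$, changes a letter of a word, then it makes the same change to any factor containing that letter. Taking factors of length two shows that the operators with $i\in[n-1]$ preserve the set of \defn{descents} $\{j: w_j>w_{j+1}\}$.

\item[(F2)] Concatenation is an associative tensor product, in which the operators on $b\otimes c$ are determined by the weights and operators of the two factors \cite[Thm.~1.8]{GJKKK}, \cite[Thm.~3.14]{MT2023}. Thus tensor products of subcrystals are subcrystals, and $\id\otimes\phi\otimes\id$ is a morphism whenever $\phi$ is.

\item[(F3)] Let $\kappa_j$ apply one of the \defn{Knuth moves}
\[ acb\leftrightarrow cab\ \ (a\leq b<c)\qquad\text{or}\qquad bca\leftrightarrow bac\ \ (a<b\leq c)\]
in positions $j,j+1,j+2$ of a word. It is defined when exactly one of $j$ and $j+1$ is a descent, and it commutes with $e_i$ and $f_i$ for $i\in[n-1]$.

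\item[(F4)] Suppose a word $v$ has letters in $[k]$, where $k\geq2$, and $f_j(v)=0$ for all $j\in[k-1]$. Its $\gl_k$-component is isomorphic to the crystal of semistandard Young tableaux of shape $(\wt(v)_k,\dots,\wt(v)_1)$. So every word in this component has at most $\wt(v)_k+\wt(v)_{k-1}$ letters in $\{1,2\}$.

\item[(F5)] The $\sigma_i$ generate an action $\pi\mapsto\sigma_\pi$ of $S_n$, under which the longest element $w_0$ exchanges the highest and lowest weight elements of each $\gl_n$-component.
\end{itemize}
We need (F5) only for the application in Section~\ref{normal-sect}.

\section{Results}

Sections~\ref{dec-sect} and \ref{low-sect} show that the decomposition tableaux of a given shape form a connected crystal. Section~\ref{ins-sect} recalls the insertion algorithm and states the main theorem, which is proved in Section~\ref{proof-sect}. Section~\ref{normal-sect} treats highest weights.

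\subsection{Decomposition tableaux}\label{dec-sect}

We always read the rows of a tableau from right to left. The hook words of \cite{GJKKK,MT} then become \defn{valleys}, by which we mean words
\begin{equation}\label{valley-eq}
R=y_1\cdots y_p\,z_0z_1\cdots z_q\quad\text{with}\quad y_1>\dots>y_p>z_0\leq z_1\leq\dots\leq z_q
\end{equation}
and $p,q\geq0$. Any strictly decreasing word followed by a nonempty weakly increasing word is a valley. The \defn{middle element} of $R$ is its pivot $z_0$. Set $R^0=R$, and let $R^1$ be $R$ with a prime on $z_0$. Write $\cV_k$ for the set of valleys of length $k$, and let $\cV_k^+=\{R^0,R^1:R\in\cV_k\}$.

An \defn{array} of shape $\mu=(\mu_1,\dots,\mu_\ell)$, for any positive integers $\mu_r$, is an element $R_1\otimes\cdots\otimes R_\ell$ of
\[\cV_\mu^+:=\cV^+_{\mu_1}\otimes\cdots\otimes\cV^+_{\mu_\ell}.\]
Let $\cV_\mu$ be the subset of arrays with no primes. When $\mu$ is a strict partition, we identify an array with the shifted tableau whose $r$th row is the reversal of $R_r$.

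Let $h(w)$ be the greatest length of a valley subword of $w$, ignoring primes. For a strict partition $\lambda$, the set $\DDTab_n(\lambda)$ of \defn{primed decomposition tableaux} consists of the arrays of shape $\lambda$ with
\begin{equation}\label{dec-eq}
h(R_rR_{r+1})=\lambda_r\quad\text{for all }1\leq r<\ell(\lambda).
\end{equation}
Those without primes form the set $\DTab_n(\lambda)$ of \defn{decomposition tableaux}.

\begin{example}
In French notation, $21'34\otimes 32'=\ytab{\none & 2' & 3\\ 4&3&1'&2}\in\DDTab_4((4,2))$.
\end{example}

\begin{lemma}\label{h-lem}
The function $h$ is constant on each full subcrystal of $\BB_n^{\otimes m}$.
\end{lemma}

\begin{proof}
First let $u$ be a nonempty word in the letters $i$ and $i+1$, with $d$ pairs. Its longest weakly increasing subwords have length $|u|-d$, since one must omit a letter from each pair and need omit nothing else. Its longest strictly decreasing subwords have length $\min\{2,d+1\}$. Both numbers are preserved by $e_i$ and $f_i$. A valley in two letters is an arbitrary letter followed by a weakly increasing word, so $h(u)-1$ is the greatest length of a weakly increasing subword of $u_2u_3\cdots$. Hence $h(u)$ is preserved by $e_i$ and $f_i$, by (F1). When $i=1$ it is also preserved by $e_{\bar1}$ and $f_{\bar1}$, which change only $u_1$.

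Now let $g$ be one of these operators and let $w$ be any word with $g(w)\neq0$. A valley subword of $w$ has the form $AVZ$ or $ADMIZ$, where the letters of $A$ and $Z$ exceed $i+1$, the word $M$ is nonempty with letters less than $i$, and $V$, $D$, $I$ have letters in $\{i,i+1\}$. Here $V$ is empty or a valley, $D$ is strictly decreasing, and $I$ is weakly increasing. Only the first form occurs when $i=1$.

The operator $g$ does not affect $A$, $M$, or $Z$. By (F1) and the first paragraph, the gaps that these subwords leave in $g(w)$ contain replacements for $V$, $D$, $I$ of the same types and lengths. Thus $h(g(w))\geq h(w)$. The inverse operator gives the opposite inequality.
\end{proof}

\begin{corollary}\label{closed-cor}
The sets $\cV_\mu$ and $\DTab_n(\lambda)$ are $\q_n$-subcrystals of words. The sets $\cV_\mu^+$ and $\DDTab_n(\lambda)$ are $\qq_n$-subcrystals of primed words.
\end{corollary}

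\begin{proof}
A word of length $k$ is a valley if and only if $h=k$, so $\cV_k$ is a subcrystal. So is $\cV_k^+$, because the operators indexed by $[n-1]$ preserve descents and hence the middle position, while the others can leave a prime only on the pivot. Now use (F2) for arrays, and (F1) with Lemma~\ref{h-lem} for condition \eqref{dec-eq}.
\end{proof}

These are the crystal structures on tableaux that are used in \cite{GJKKK,MT}.

\subsection{Lowest weights}\label{low-sect}

For $i\in[n-1]$, a word $w$ has $f_i(w)=0$ exactly when each prefix has at least as many letters $i+1$ as letters $i$. Say that $w$ is \defn{strict at $i$} if each prefix containing $i$ has more letters $i+1$ than letters $i$. A \defn{strict lattice word} is one that is strict at every $i\in[n-1]$. Let
\[\tau_i:=(\sigma_2\sigma_3\cdots\sigma_i)(\sigma_1\sigma_2\cdots\sigma_i).\]
This operator moves coordinates $i+1$ and $i$ of the weight to places $1$ and $2$, respectively.

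The next lemma is one direction of the description of lowest weight elements in \cite[\S1]{GJKKK}; see \cite[\S2.3]{GHPS} for related criteria. We give a direct proof.

\begin{lemma}\label{strict-lem}
If a word $w$ has $f_i(w)=e_{\bar1}\tau_i(w)=0$ for all $i\in[n-1]$, then $w$ is a strict lattice word.
\end{lemma}

\begin{proof}
Suppose $i$ is minimal such that $w$ is not strict at $i$. Letters greater than $i+1$ play no role in what follows, so delete them. Then $w$ consists of the letter $i+1$ followed by a word $v$. Some prefix has the same positive number of letters $i$ and $i+1$, so the first letter of $w$ is paired with an $i$, and $v$ has exactly one $i$ not paired with an $i+1$.

Let $u=\tau_i(w)$. Being paired, the first letter of $w$ is unchanged by $\sigma_i$, and therefore by $\sigma_1\cdots\sigma_i$. Since $\sigma_2,\dots,\sigma_i$ never create a $1$, we have $u_1\neq1$.

Let $N=\wt(w)_i+\wt(w)_{i+1}$. The word $f_i(v)$ is sent to $0$ by each of $f_1,\dots,f_i$. For $f_{i-1}$, when $i>1$, this holds because $w$ is strict at $i-1$ and each prefix has lost at most one $i$. By (F1), the word $u_2u_3\cdots$ lies in the $\gl_{i+1}$-component of $f_i(v)$, so by (F4) it has at most $N-1$ letters in $\{1,2\}$. But $u$ has $N$ such letters. Hence $u_1=2$ and $e_{\bar1}(u)\neq0$, a contradiction.
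\end{proof}

For a strict partition $\lambda$ with at most $n$ parts, let $L_\lambda$ be the array of shape $\lambda$ in which every letter of row $r$ is $n+1-r$. It is a decomposition tableau, since $h(R_rR_{r+1})=\max\{\lambda_r,1+\lambda_{r+1}\}=\lambda_r$. The following lemma condenses a computation from the proof of \cite[Thm.~3.13]{MT}.

\begin{lemma}\label{first-lem}
If $j$ occurs in $L_\lambda$, then the first $1$ in $\sigma_1\sigma_2\cdots\sigma_{j-1}(L_\lambda)$ is in the position of the first $j$ in $L_\lambda$.
\end{lemma}

\begin{proof}
Just before $\sigma_k$ is applied, the letters $k+1$ precede all letters $k$, and they outnumber them since $\wt(L_\lambda)_j>\wt(L_\lambda)_k$. So every $k$ is paired, while the first $k+1$ is unpaired and becomes the first $k$.
\end{proof}

Call an array \defn{descending} if $\max R_1>\max R_2>\dots>\max R_\ell$.

\begin{proposition}\label{low-prop}
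Let $\cB$ be a nonempty $\q_n$-subcrystal of $\cV_\mu$, or a nonempty $\qq_n$-subcrystal of $\cV^+_\mu$, whose elements are all descending. Then $\mu$ is a strict partition with at most $n$ parts, and $L_\mu\in\cB$.
\end{proposition}

\begin{proof}
Choose $T\in\cB$ with the largest sum of values. For $i\in[n-1]$, the operators $f_i$ and $\tau_i^{-1}e_{\bar1}\tau_i$ would increase this sum, so they send $T$ to $0$. By Lemma~\ref{strict-lem}, the values of $T$ form a strict lattice word.

Such a word can have only $n$ in its first two positions, and a valley that starts with $nn$ is constant. Thus all values in the first row of $T$ are $n$. No other row contains $n$, as $T$ is descending, so the remaining rows form a strict lattice word on the alphabet $[n-1]$. Repeating the argument shows that all values in row $r$ are $n+1-r$. Hence $\mu$ has at most $n$ parts, and these strictly decrease by the strict lattice property.

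So $T$ is $L_\mu$, possibly with primes on the first letters of some rows. By Lemma~\ref{first-lem}, the operator $\sigma_{j-1}\cdots\sigma_1e_0\sigma_1\cdots\sigma_{j-1}$ removes such a prime from the row of value $j$ and changes nothing else. Therefore $L_\mu\in\cB$.
\end{proof}

\begin{corollary}\label{conn-cor}
If $\lambda$ is a strict partition with at most $n$ parts, then $\DTab_n(\lambda)$ and $\DDTab_n(\lambda)$ are the full subcrystals of $\cV_\lambda$ and $\cV^+_\lambda$ that contain $L_\lambda$.
\end{corollary}

\begin{proof}
An array satisfying \eqref{dec-eq} is descending, since a letter of $R_{r+1}$ of value at least $\max R_r$ would extend $R_r$ to a longer valley. So every component of either crystal contains $L_\lambda$, by Corollary~\ref{closed-cor} and Proposition~\ref{low-prop}.
\end{proof}

\subsection{Decomposition insertion}\label{ins-sect}

The next two definitions restate \cite[Defs.~3.14 and 3.16]{MT} for rows read from right to left. They make sense for arbitrary arrays.

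\begin{definition}\label{row-def}
For $k\geq1$ define maps
\[
\begin{aligned}
\iota&:\BB_n\otimes\cV_k\to\cV_{k+1}\sqcup(\cV_k\otimes\BB_n),\\
\iota^+&:\BB^+_n\otimes\cV^+_k\to(\cV^+_{k+1}\times\{0,1\})\sqcup(\cV^+_k\otimes\BB^+_n)
\end{aligned}
\]
as follows, where $\cV^+_{k+1}\times\{0,1\}$ means two copies of the crystal $\cV^+_{k+1}$. Let $x\in[n]$ and write $R\in\cV_k$ as in \eqref{valley-eq}.
\begin{itemize}
\item If $S:=xR$ is a valley, then the insertion \defn{halts} and $\iota(x\otimes R):=S$.
\item Otherwise $p\geq1$ and $x\leq y_1$. Take $s$ maximal with $b:=y_s\geq x$, and then take $t$ maximal with $c:=z_t<b$. Set $\iota(x\otimes R):=S\otimes c$, where
\begin{equation}\label{S-eq}
S:=y_1\cdots y_{s-1}\,x\,y_{s+1}\cdots y_p\ z_0\cdots z_{t-1}\,b\,z_{t+1}\cdots z_q.
\end{equation}
\end{itemize}
Say that \defn{the middle moves} if the middle elements of $R$ and $S$ are at different distances from the ends of these words. For $\alpha,\beta\in\{0,1\}$, let $\iota^+(x^\alpha\otimes R^\beta)$ be $(S^\gamma,\delta)$ in the first case and $S^\gamma\otimes c^\delta$ in the second, where
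\begin{equation}\label{bit-eq}
(\gamma,\delta):=\begin{cases}(\alpha,\beta)&\text{if the middle moves,}\\ (\beta,\alpha)&\text{otherwise.}\end{cases}
\end{equation}
A halting insertion is \defn{even} if $\delta=0$ and \defn{odd} if $\delta=1$.
\end{definition}

\begin{example}
We have $\iota^+(2\otimes531'24)=521'34\otimes2$, where the middle does not move, and $\iota^+(1'\otimes53124)=51'134\otimes2$, where it does. The operator $e_{\bar1}$ takes the first input to the second, and the first output to the second.
\end{example}

\begin{definition}
To insert a letter into an array, apply $\iota^+$ to the letter and the first row, then to the ejected letter $c^\delta$ and the second row, and so on until the insertion halts. A letter that finds no row to enter becomes a new last row, and this counts as an even halt.

Given a primed word $w$, let $\Pd(w)$ be the result of inserting its letters, from right to left, into the empty array. The \defn{recording tableau} $\Qd(w)$ labels the box created by the $j$th insertion with $j$ if that insertion is even and with $j'$ if it is odd.
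\end{definition}

Thus $\Qd(w)$ records exactly the halting row and the parity of each insertion. If $w$ has no primes, then every insertion is even and $\iota^+$ reduces to $\iota$.

The following is \cite[Thm.~3.21]{MT}, which for $\q_n$ goes back to \cite[Thm.~4.5]{GJKKK}.

\begin{theorem}\label{main-thm}
Let $\lambda$ run over the strict partitions of $m$ with at most $n$ parts. Then
\[
\Pd:\BB_n^{\otimes m}\to\bigsqcup_\lambda\DTab_n(\lambda)
\quand
\Pd:(\BB_n^+)^{\otimes m}\to\bigsqcup_\lambda\DDTab_n(\lambda)
\]
are quasi-isomorphisms of $\q_n$-crystals and $\qq_n$-crystals, respectively. In both cases, two words lie in the same full subcrystal if and only if they have the same image under $\Qd$.
\end{theorem}

\subsection{Proof of Theorem~\ref{main-thm}}\label{proof-sect}

We keep the notation of Definition~\ref{row-def}.

\begin{lemma}\label{row-lem}
The map $\iota$ is an injective morphism of $\q_n$-crystals.
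\end{lemma}

\begin{proof}
The halting inputs form a subcrystal by Lemma~\ref{h-lem}, and on these $\iota$ does not change the word. We therefore consider only the remaining inputs. Weights are clearly preserved.

In \eqref{S-eq}, the letter $b$ is the first letter of $S$ that exceeds $c$ and has a left neighbor no greater than itself. The letter $x$ is then the first letter of $S$ that is at most $b$. So $S\otimes c$ determines $x\otimes R$.

The Knuth moves $\kappa_1,\dots,\kappa_{p-1}$, applied to $xR$ in this order, carry $x$ to the right until it meets $b$, and then carry $b$ past $y_{s+1}\cdots y_p$. The moves $\kappa_{p+1},\dots,\kappa_{p+q}$ next carry $b$ to the right until it meets $c$, and then carry $c$ to the end. That is,
\[Sc=(\kappa_{p+q}\cdots\kappa_{p+1})(\kappa_{p-1}\cdots\kappa_1)(xR).\]
As $p$ and $q$ depend only on $k$ and the descents of $R$, facts (F1) and (F3) show that $\iota$ commutes with $e_i$ and $f_i$ for $i\in[n-1]$.

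Call the letters $1$ and $2$ \defn{small}. For $e_{\bar1}$ and $f_{\bar1}$, we may assume that $xR$ has a small letter, and we must show that $\iota$ commutes with switching the first small letter between $1$ and $2$.
\begin{itemize}
\item If $x$ is small, then $s=p$ for both values of $x$, since $y_p\geq2$. So $x$ is the first small letter of $Sc$, and nothing else in $Sc$ depends on its value.
\item If $x\geq3$, then $z_0$ is small. So $b$ immediately precedes the first letter of $R$ less than $x$, and $c$ is the last letter of $R$ less than $b$. As $b\geq x\geq3$, these two positions are unaffected by the switch. Also, $c$ moves only past letters that are at least $b$, so the small letters keep their order.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{primed-lem}
The map $\iota^+$ is an injective morphism of $\qq_n$-crystals.
\end{lemma}

\begin{proof}
An input or output of $\iota^+$ consists of an unprimed part and a pair of bits, $(\alpha,\beta)$ or $(\gamma,\delta)$. Injectivity is clear from Lemma~\ref{row-lem} and \eqref{bit-eq}.

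For $i\in[n-1]$, the operators $e_i$ and $f_i$ do not change the bits. They commute with $\iota$ and preserve the descents of both $R$ and $S$, so they also do not affect whether the middle moves. Hence they commute with $\iota^+$.

For the other operators, note that one of the two bits belongs to the pivot of the whole word. Call it the \defn{leading} bit, and call the other the \defn{trailing} bit. The operators $e_{\bar1}$ and $f_{\bar1}$ preserve the leading bit and the sum of the bits, so they also preserve the trailing bit. The operators $e_0$ and $f_0$ change only the leading bit, and whether they return $0$ depends only on this bit and the weight. By Lemma~\ref{row-lem}, it therefore suffices to show that \emph{rule \eqref{bit-eq} sends the leading bit to the leading bit}.
\begin{itemize}
\item Suppose $x\leq z_0$, so that $\alpha$ is leading. Either $p=0$ and $S=xR$, or $x$ replaces $y_p$. In both cases $x$ becomes the middle element of $S$ and the pivot of the output. The middle moves, so the new leading bit is $\gamma=\alpha$.
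\item Suppose $x>z_0$, so that $\beta$ is leading, and suppose that the insertion halts or $t>0$. Then $z_0$ remains both the middle element and the pivot, so the new leading bit is $\gamma=\beta$.
\item Suppose $x>z_0$ and $t=0$. Again $\beta$ is leading. All letters of $S$ exceed $c=z_0$, so $c$ is the pivot of the output. The old middle position now holds $b$, which comes after $x\leq b$. So the middle moves, and the new leading bit is $\delta=\beta$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We treat $\qq_n$. For $\q_n$, omit the superscripts $+$ and use Lemma~\ref{row-lem} in place of Lemma~\ref{primed-lem}.

At any stage of the algorithm, write down the letters not yet inserted, followed by the rows in order, with the letter in transit placed just before the row that it is about to enter. Each step either applies a map $\id\otimes\iota^+\otimes\id$ to this tensor, or regards its final letter as a new row. By Lemma~\ref{primed-lem} and (F2), each step is an injective morphism into a disjoint union of crystals. The summand reached at each step is what $\Qd$ records. Hence $w\mapsto(\Pd(w),\Qd(w))$ is injective, $\Qd$ is constant on full subcrystals, and $\Pd$ is a morphism to $\bigsqcup_\mu\cV^+_\mu$.

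Whenever a row ejects a letter $c$, it retains a larger letter $b$. So the maximum of row $r$ never decreases, and it exceeds every letter that has entered row $r+1$. Thus $\Pd(w)$ is always descending.

Let $\cB$ be a full subcrystal of $(\BB_n^+)^{\otimes m}$. Its image $\Pd(\cB)$ is a full subcrystal of some $\cV^+_\lambda$. By Proposition~\ref{low-prop}, $\lambda$ is a strict partition with at most $n$ parts and $L_\lambda\in\Pd(\cB)$. Therefore $\Pd(\cB)=\DDTab_n(\lambda)$ by Corollary~\ref{conn-cor}.

Finally, $\Pd$ is injective on the fiber of $\Qd$ containing $\cB$, and it maps every full subcrystal in this fiber onto the same set $\DDTab_n(\lambda)$. So the fiber equals $\cB$, and $\Pd:\cB\to\DDTab_n(\lambda)$ is an isomorphism.
\end{proof}

\subsection{Applications to normal crystals}\label{normal-sect}

A $\qq_n$-crystal is \defn{normal} if each of its components is isomorphic to a full subcrystal of some $(\BB_n^+)^{\otimes m}$. Let $\rho_i:=(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_i\sigma_{i-1})$, with $\rho_1=\id$. As in \cite{MT2023}, an element $U$ is \defn{$\qq_n$-highest weight} if
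\[e_i(U)=e_{\bar1}\rho_i(U)=e_0\sigma_1\cdots\sigma_{j-1}(U)=0\quad\text{for all }i\in[n-1]\text{ and }j\in[n].\]
The next result is due to Marberg and Tong \cite{MT2023}; see also \cite[Thm.~3.29]{MT}.

\begin{theorem}
Every connected normal $\qq_n$-crystal contains exactly one $\qq_n$-highest weight element. Taking the weight of this element gives a bijection from isomorphism classes of such crystals to strict partitions with at most $n$ parts. An isomorphism between two such crystals is unique when it exists.
\end{theorem}

\begin{proof}
By Theorem~\ref{main-thm} and Corollary~\ref{conn-cor}, the connected normal crystals are, up to isomorphism, the crystals $\DDTab_n(\lambda)$ with $\ell(\lambda)\leq n$. An isomorphism of connected crystals is determined by its value on one element. So it suffices to show that $\sigma_{w_0}(L_\lambda)$, which has weight $\lambda$, is the unique highest weight element of $\DDTab_n(\lambda)$.

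The operator $\sigma_k$ does not touch letters of value less than $k$. By (F5), whether $e_{\bar1}\sigma_\pi$ sends a given element to $0$ therefore depends only on $\pi^{-1}(1)$ and $\pi^{-1}(2)$. For $e_0\sigma_\pi$ it depends only on $\pi^{-1}(1)$. The permutations underlying $\rho_{n-i}\sigma_{w_0}$ and $\tau_i$ both send $i+1\mapsto1$ and $i\mapsto2$. Those underlying $\sigma_1\cdots\sigma_{n-j}\sigma_{w_0}$ and $\sigma_1\cdots\sigma_{j-1}$ both send $j\mapsto1$. Hence $\sigma_{w_0}(T)$ is highest weight if and only if
\[f_i(T)=e_{\bar1}\tau_i(T)=e_0\sigma_1\cdots\sigma_{j-1}(T)=0\quad\text{for all }i\in[n-1]\text{ and }j\in[n].\]

By the proof of Proposition~\ref{low-prop}, the first two conditions force $T$ to equal $L_\lambda$ up to primes. By Lemma~\ref{first-lem}, the third then forces $T=L_\lambda$. Conversely, $L_\lambda$ satisfies all three conditions, since it has the largest sum of values in $\DDTab_n(\lambda)$ and has no primes.
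\end{proof}

Omitting $e_0$ from this argument proves the $\q_n$-version of the theorem, which is due to Grantcharov et al.\ \cite{GJKKK,GJKKK15}.

\end{document}
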